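\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\E{\mathsf{E}}
\def\Em{\overline{\mathsf{E}}^{\times}}
\def\Cf{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\PP{\mathcal{P}}
\def\TT{\mathcal{T}}
\def\Aff{\mathrm{Aff}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{On the paucity of collinear tuples in Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We give a short proof, with smaller error terms, of Shkredov's paucity theorem for collinear quadruples in $A\times B\subset\R^2$ and collinear quintuples in $A\times A\subseteq\F_p^2$. Conjugation of affine maps replaces the point--plane bound and the energy estimates in the affine group. The only result we quote is the Szemer\'edi--Trotter theorem.
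}

\section{Introduction}

Let $\F$ be $\R$ or a prime field $\F_p$, and let $A,B\subseteq\F$ be finite non-empty sets. Incidences between lines and the grid $A\times B$ reflect the arithmetic of $A$ and $B$. One way to measure them is the number $\Cf_k(A,B)$ of ordered collinear $k$--tuples of points of $A\times B$, with repetitions allowed. Write $\Cf_k(A)=\Cf_k(A,A)$. Over $\R$ the theorem of Szemer\'edi and Trotter \cite{ST} gives $\Cf_3(A)\ll|A|^4\log|A|$. Over $\F_p$ it was shown in \cite{MPRRS}, using \cite{SdZ}, that $\Cf_4(A)=|A|^8/p^2+O(|A|^5\log|A|)$.

The lines parallel to the axes always contribute about $2|A|^{k+1}$ to $\Cf_k(A)$. Shkredov \cite[Theorem 1]{S} turned this contribution into a main term for sets of small energy. Let $\E^+(A)$ be the number of solutions to $a_1-a_2=a_3-a_4$ in $A$, and let $\E^\times(A,B)$ be the number of solutions to $b/a=b'/a'$ in non-zero $a,a'\in A$, $b,b'\in B$. Put
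\[
\Em(A)=\max_{s}\E^\times(A-s,A-s)\,,\qquad \Em(A,B)=\max_{s,t}\E^\times(A-s,B-t)\,.
\]
(Allowing zeros in the multiplicative energy would only enlarge the bounds below.)

\begin{theorem}[Shkredov]\label{t:S}
For $A,B\subset\R$ one has
\begin{multline*}
\Cf_4(A,B)-|B||A|^4-|A||B|^4\ll(\E^+(A)\E^+(B))^{1/10}\,\Cf_3^{2/5}(A,B)|A|^{8/5}|B|^{6/5}\log^{2/5}|A|\\
+(\Em(A)\Em(B))^{1/4}|A|^2|B|^{3/2}\log^{3/2}|A|+|B||A|^3+|A||B|^3\,,
\end{multline*}
and for $A\subseteq\F_p$ one has
\[
\Cf_5(A)-\frac{|A|^{10}}{p^3}-2|A|^6\lesssim\frac{|A|^7}{p}+\frac{|A|^4}{p^2}\Cf_3(A)+\E^+(A)^{1/6}|A|^{11/2}+\Em(A)^{1/2}|A|^{9/2}\,.
\]
\end{theorem}

The aim of this note is a simpler proof. It yields the following stronger statement.

\begin{theorem}\label{t:main}
For $A,B\subset\R$ one has
\begin{multline}\label{f:R}
\Cf_4(A,B)=|B||A|^4+|A||B|^4\\
+O\Big((\E^+(A)\E^+(B))^{1/10}(|A||B|)^{11/5}+\Em(A,B)\,|A||B|\log|A|\Big)\,,
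\end{multline}
and for $A\subseteq\F_p$ one has
\begin{equation}\label{f:Fp}
\Cf_5(A)=\frac{|A|^{10}}{p^3}+2|A|^6+O\Big(\E^+(A)^{1/4}|A|^{21/4}+\Em(A)|A|^3\Big)\,.
\end{equation}
\end{theorem}

For example, if $\E^+(A),\Em(A)\le|A|^{3-c}$, then the error in \eqref{f:Fp} is $O(|A|^{6-c/4})$. Theorem \ref{t:S} has the exponent $6-c/6$ here.

\bigskip

The proof in \cite{S} passes through the energy of the set of rich lines, regarded as a subset of the affine group. This energy is bounded from below by an incidence inequality going back to Rudnev and Shkredov \cite{RS}, which rests on \cite{ST} and \cite{SdZ}. It is bounded from above by the main theorem of Petridis, Roche-Newton, Rudnev and Warren \cite{PRRW}, which rests on Rudnev's point--plane bound \cite{R}. (Over $\R$, the appendix of \cite{PRRW} discusses an approach to the same upper bound through Beck's theorem.)

We need neither bound. If two lines $h,k$ meet at a point with abscissa $x$, and $\rho$ is the ratio of their slopes, then for every affine map $g$
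\begin{equation}\label{f:conj}
gk^{-1}hg^{-1}(z)=\rho z+(1-\rho)g(x)\,.
\end{equation}
As $g$ varies, these lines are {\it parallel}, so their intersections with $B\times B$ are controlled directly by $\E^+(B)$. By the Cauchy--Schwarz inequality they are rich on average when $g,h,k$ run over a set of rich lines. The Szemer\'edi--Trotter theorem shows that they rarely coincide, unless many of the given lines are concurrent.

Over $\R$ we use only the classical theorem \cite{ST}. Over $\F_p$ we use its recent extension by Lewko \cite{L} and, independently, Miao and Xie \cite{MX}, which was not available when \cite{S} was written and has a short elementary proof.

Composing rich lines as affine maps is an idea of Elekes \cite{E}. Conjugation is a standard tool in the study of growth in the affine group, see \cite{H}, \cite{M} and especially \cite{RS}, where it is combined with a bound on the number of directions determined by a point set. Our argument can be viewed as a counting version of that idea. Splitting intersection points by multiplicity goes back to Beck \cite{B}, and the final dyadic summation follows \cite{S}.

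Section \ref{s:appl}, which is not needed for Theorems \ref{t:S} and \ref{t:main}, contains two further consequences of the method.

\section{Definitions and preliminaries}

We put $p=\infty$ when $\F=\R$. The constants in $O$, $\ll$, $\gg$ are absolute, the sign $\lesssim$ also hides a power of $\log|A|$, and logarithms are binary. Sets are identified with their indicator functions. All functions on $\F$ are real and finitely supported.

A line parallel to neither axis is identified with the map $x\mapsto\lambda x+\mu$, $\lambda\ne0$, of which it is the graph. These maps form the group $\Aff(\F)$. A {\it pencil} is the family of all lines with a given slope, or of all lines through a given point. Put $i(l)=|l\cap(A\times B)|$. A non-constant collinear tuple lies on exactly one line, so $\Cf_k(A,B)=|A||B|+\sum_l(i^k(l)-i(l))$. Separating the horizontal and vertical lines, we get
\begin{equation}\label{f:Ck}
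\Cf_k(A,B)=|B||A|^k+|A||B|^k-|A||B|+\sum_{l\in\Aff(\F)}\big(i^k(l)-i(l)\big)\,.
\end{equation}

Energies of functions are defined by weighting the solutions. Thus $\E^+(f)=\sum_ur_f^2(u)$, where $r_f(u)=\sum_zf(z)f(z+u)$. For $\lambda\ne0$, expanding the square and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{f:add}
\sum_\mu\Big(\sum_zf_1(z)f_2(\lambda z+\mu)\Big)^2=\sum_ur_{f_1}(u)r_{f_2}(\lambda u)\le(\E^+(f_1)\E^+(f_2))^{1/2}\,.
\end{equation}
The same computation in the multiplicative group gives
\begin{equation}\label{f:mult}
\Em(f_1,f_2)=\max_{s,t}\sum_{\lambda\ne0}\Big(\sum_{z\ne0}f_1(s+z)f_2(t+\lambda z)\Big)^2\le(\Em(f_1)\Em(f_2))^{1/2}\,.
\end{equation}
The next observation also appears in \cite{RS}, \cite{PRRW} and \cite{S}.

\begin{lemma}\label{l:pencil}
Let $|f_1|,|f_2|\le1$ and $\tau\ge2$. In any pencil, the number of $l\in\Aff(\F)$ with $|\sum_xf_1(x)f_2(lx)|\ge\tau$ is at most
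$\tau^{-2}\max\{(\E^+(f_1)\E^+(f_2))^{1/2},\,4\Em(f_1,f_2)\}$.
\end{lemma}

\begin{proof}
Each such line of slope $\lambda$ contributes at least $\tau^2$ to \eqref{f:add}. Each such line through $(s,t)$ contributes at least $(\tau-1)^2\ge\tau^2/4$ to the sum in \eqref{f:mult}.
\end{proof}

We now state the one result we quote, see \cite{ST} for $\R$ and \cite[Theorem 1]{L} for $\F_p$.

\begin{theorem}\label{t:ST}
There is an absolute constant $C_0\ge1$ such that $n$ points and $m$ lines in $\F^2$ have at most $C_0\big((mn)^{2/3}+m+n+mn/p\big)$ incidences.
\end{theorem}

Put $C=4C_0$. For a set $\PP$ of $n$ points it follows that
\begin{equation}\label{f:ST}
|\{l:|l\cap\PP|\ge\tau\}|\ll\frac{n^2}{\tau^3}+\frac n\tau\qquad\text{whenever }\ \tau\ge\max\{2,Cn/p\}\,.
\end{equation}
Indeed, let $m$ be the number of these lines. If $\tau<C$, use $m\le n^2$. Otherwise Theorem \ref{t:ST} gives $\tau m/2\le C_0((mn)^{2/3}+n)$. In the same way, \eqref{f:ST} holds with the roles of points and lines exchanged.

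\section{The proof of the main result}

For a function $f$ and $g,h,k\in\Aff(\F)$ put
\[
W_f(g,h,k)=\sum_yf(gh^{-1}y)f(gk^{-1}y)=\sum_zf(z)f(gk^{-1}hg^{-1}z)\,.
\]
We first show that, apart from a few triples, $W_f$ is controlled on average by $\E^+(f)$.

\begin{lemma}\label{l:conj}
Let $\LL\subseteq\Aff(\F)$ be a set of $N\ge1$ lines, at most $M$ of which lie in any pencil. Then there are $\LL'\subseteq\LL$ with $|\LL'|\ge N/2$ and a set $\TT$ of triples of lines from $\LL'$ such that

$1)$ for any $g,h\in\LL'$ there are at most $3M$ lines $k\in\LL'$ with $(g,h,k)\notin\TT$;

$2)$ for any function $f$
\[
\sum_{(g,h,k)\in\TT}|W_f(g,h,k)|\ll N^3\left(\frac{\E^+(f)}{\min\{N,p\}}\right)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $d(x,t)$ be the number of lines of $\LL$ through $(x,t)$, so that $\sum_td(x,t)=N$ for every $x$. Call a point {\it heavy} if $d>2\sqrt N$ there, and {\it light} otherwise. Any $s$ heavy points meet at least $2s\sqrt N-\binom s2$ lines of $\LL$ in total, and for $s=\lceil\sqrt N\rceil$ this exceeds $N$. Hence there are fewer than $\sqrt N$ heavy points, and fewer than $N/2$ lines contain two of them. Let $\LL'$ consist of the lines of $\LL$ with at most one heavy point.

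Put a triple $(g,h,k)$ of lines from $\LL'$ into $\TT$ if $h,k$ have different slopes and both points $(x,g(x))$, $(x,h(x))$ are light, where $x$ is defined by $h(x)=k(x)$. If $(g,h,k)\notin\TT$, then $k$ has the slope of $h$, or contains the heavy point of $h$, or contains the point of $h$ with the same abscissa as the heavy point of $g$. For fixed $g,h$ this confines $k$ to three pencils, which proves 1).

To prove 2), put
\[
w_\alpha(x)=\sum_{t\,:\,2\le d(x,t)\le2\sqrt N}d^\alpha(x,t)\,.
\]
At most $w_2(x)$ pairs of distinct lines $h,k$ meet at a light point with abscissa $x$. Fix such a pair. The map $k^{-1}h$ fixes $x$ and has slope $\rho\ne0,1$. Its conjugate by $g$ fixes $g(x)$ and has the same slope, which is formula \eqref{f:conj}. Group the lines $g$ by the value $t=g(x)$. By the Cauchy--Schwarz inequality and \eqref{f:add},
\begin{align*}
\sum_{g\,:\,(g,h,k)\in\TT}|W_f(g,h,k)|
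&\le\sum_{t\,:\,(x,t)\text{ light}}d(x,t)\Big|\sum_zf(z)f(\rho z+(1-\rho)t)\Big|\\
&\le(N+w_2(x))^{1/2}\,\E^+(f)^{1/2}\,.
\end{align*}
We have $w_2\le w_{5/2}$, and H\"older's inequality gives $w_2^3\le w_1w_{5/2}^2\le Nw_{5/2}^2$. Therefore
\begin{equation}\label{f:w}
\sum_{\TT}|W_f|\le\E^+(f)^{1/2}\sum_xw_2(x)(N+w_2(x))^{1/2}\le2(N\E^+(f))^{1/2}\sum_xw_{5/2}(x)\,.
\end{equation}
Since $\sum d(d-1)\le N^2$, the points with $2\le d<CN/p$ contribute $O(N^2(N/p)^{1/2})$ to the last sum. For $\max\{2,CN/p\}\le\tau\le2\sqrt N$, the dual form of \eqref{f:ST} shows that the points with $\tau\le d<2\tau$ contribute $O(N^2\tau^{-1/2})$. Summing over dyadic $\tau$, we get $\sum_xw_{5/2}(x)\ll N^2(1+N/p)^{1/2}$. Together with \eqref{f:w}, this proves 2).
\end{proof}

For rich lines, the Cauchy--Schwarz inequality bounds the same sum from below.

\begin{proposition}\label{p:rich}
Let $\LL,N,M$ be as in Lemma \ref{l:conj}, and suppose that $i(l)\ge\tau>0$ for all $l\in\LL$. If $N\tau^2\ge12M|A||B|$, then
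\[
\tau^8\min\{N,p\}\ll(|A||B|)^3(\E^+(A)\E^+(B))^{1/2}\,.
\]
\end{proposition}

\begin{proof}
Let $g,h,k$ run over $\LL'$, and put $B_{g,h}=\{y\in B:gh^{-1}y\in B\}$. Two applications of the Cauchy--Schwarz inequality give
\[
\sigma:=\sum_{g,h}|B_{g,h}|\ge\sum_{x\in A}\Big(\sum_gB(gx)\Big)^2\ge\frac{|\LL'|^2\tau^2}{|A|}
\]
and
\[
\frac{\sigma^2}{|\LL'||B|}\le\sum_g\sum_{y\in B}\Big(\sum_hB_{g,h}(y)\Big)^2=\sum_{g,h,k}|B_{g,h}\cap B_{g,k}|\le3M\sigma+\sum_{\TT}W_B\,.
\]
In the last step we bounded the summand by $W_B(g,h,k)$ on $\TT$ and by $|B_{g,h}|$ elsewhere, and used part 1) of Lemma \ref{l:conj}. By the first inequality and our assumption, $\sigma/(|\LL'||B|)\ge6M$. So $3M\sigma$ is at most half of the left-hand side, and part 2) yields
\[
\frac{N^3\tau^4}{|A|^2|B|}\ll N^3\left(\frac{\E^+(B)}{\min\{N,p\}}\right)^{1/2},\qquad\text{that is,}\qquad\tau^8\min\{N,p\}\ll|A|^4|B|^2\E^+(B)\,.
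\]
Reflection in the line $y=x$ takes pencils to pencils, so the same bound holds with $A$ and $B$ exchanged. Take the geometric mean of the two.
\end{proof}

From now on, $N_\tau$ is the number of $l\in\Aff(\F)$ with $i(l)\ge\tau$, and
\[
m_*=(\E^+(A)\E^+(B))^{1/2}\,,\qquad M_*=\Em(A,B)\,.
\]

\begin{corollary}\label{c:rich}
For any $\tau\ge2$ one has
\[
N_\tau\ll\frac{|A||B|M_*}{\tau^4}\qquad\text{or}\qquad\min\{N_\tau,p\}\ll\frac{(|A||B|)^3m_*}{\tau^8}\,.
\]
\end{corollary}

\begin{proof}
We may assume that $N_\tau\ge1$, so $\tau^2\le|A||B|$. By Lemma \ref{l:pencil}, we can take $M=\tau^{-2}\max\{m_*,4M_*\}$ in Proposition \ref{p:rich}. Thus either the second bound holds, or $N_\tau\ll|A||B|\max\{m_*,M_*\}/\tau^4$. It remains to note that $|A||B|/\tau^4\le(|A||B|)^3/\tau^8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
{\it The real case.} Let $\tau$ run over the powers of two in $[2,\min\{|A|,|B|\}]$. There are at most $\log|A|$ of them, and $N_\tau\ll(|A||B|)^2/\tau^3$ by \eqref{f:ST}. Hence, by Corollary \ref{c:rich}, the sum in \eqref{f:Ck} with $k=4$ is at most a constant times
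\[
\sum_\tau\tau^4N_\tau\ll\sum_\tau\min\Big\{(|A||B|)^2\tau,\ \frac{(|A||B|)^3m_*}{\tau^4}\Big\}+M_*|A||B|\log|A|\,.
\]
Splitting the sum on the right at $\tau=(|A||B|m_*)^{1/5}$ gives two geometric series, each $O(m_*^{1/5}(|A||B|)^{11/5})$. This proves \eqref{f:R}.

\smallskip
{\it The prime field.} Here $B=A$, $m_*=\E^+(A)$, and $M_*=\Em(A)$ by \eqref{f:mult}. Put $n=|A|$, $\nu=n^2/p$ and $\tau_0=\max\{2,C\nu\}$, and let $l$ run over the $p(p-1)$ lines of $\Aff(\F_p)$. Counting points and pairs of points gives $\sum_li(l)=(p-1)n^2$ and $\sum_li(l)(i(l)-1)=n^2(n-1)^2$. We obtain the familiar relations (cf.\ \cite{MPRRS})
\begin{equation}\label{f:var}
\sum_l(i(l)-\nu)=0\,,\qquad\sum_l(i(l)-\nu)^2=pn^2(1-n/p)^2\le pn^2\,.
\end{equation}
We claim that
\begin{equation}\label{f:mainterm}
\sum_l\big(i^5(l)-i(l)\big)=\frac{n^{10}}{p^3}+O\Big(\frac{n^8}{p^2}+R\Big)\,,\qquad\text{where }\ R=\sum_{l\,:\,i(l)\ge\tau_0}i^5(l)\,.
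\end{equation}
If $C\nu<2$, then the left-hand side lies between $0$ and $R$, and $n^{10}/p^3\ll n^8/p^2$. Otherwise $\tau_0=C\nu$, and $i^5-\nu^5-5\nu^4(i-\nu)$ is $O(\nu^3(i-\nu)^2)$ for $i<\tau_0$ and $O(i^5)$ for $i\ge\tau_0$. Summing over $l$ and using \eqref{f:var}, we get
\[
\sum_li^5(l)=p(p-1)\nu^5+O(n^8/p^2+R)\,.
\]
In this case $p\nu^5$ and $\sum_li(l)$ are both $O(\nu^3pn^2)=O(n^8/p^2)$, and the claim follows.

Now $R\ll\sum_\tau\tau^5N_\tau$, where $\tau=2^j\tau_0\le n$, $j\ge0$. Put $\Delta=C_1(n^5m_*)^{1/8}$ with a large absolute constant $C_1$. Since $m_*\le n^3$, we have $\Delta\ll n$. For $\tau\le\Delta$ use the bound $N_\tau\ll n^4/\tau^3$ from \eqref{f:ST}. For $\tau>\Delta$ the second alternative of Corollary \ref{c:rich} forces $\min\{N_\tau,p\}<n\le p$, so the minimum is $N_\tau$. Thus both alternatives give $N_\tau\ll n\Delta^8/\tau^8+n^2M_*/\tau^4$. Altogether,
\[
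R\ll n^4\Delta^2+n\Delta^5+n^3M_*\ll m_*^{1/4}n^{21/4}+M_*n^3\,.
\]
Finally, $m_*\ge n^4/p$ by the Cauchy--Schwarz inequality, so $n^8/p^2\le m_*^{1/4}n^{21/4}$. Formula \eqref{f:Fp} now follows from \eqref{f:Ck} and \eqref{f:mainterm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:S}]
The case $|A|=1$ is immediate from \eqref{f:Ck}, so let $\log|A|\ge1$. Horizontal and vertical lines give $\Cf_3(A,B)\ge\max\{|A|^3|B|,|A||B|^3\}\ge|A|^{3/2}|B|^{5/2}$, whence
\[
(|A||B|)^{11/5}\le\Cf_3^{2/5}(A,B)|A|^{8/5}|B|^{6/5}\,.
\]
The geometric mean of \eqref{f:mult} and the trivial bound $\Em(A,B)\le|A|^2|B|$ gives
\[
\Em(A,B)|A||B|\le(\Em(A)\Em(B))^{1/4}|A|^2|B|^{3/2}\,.
\]
So \eqref{f:R} implies the first assertion. Since $\E^+(A),\Em(A)\le|A|^3$, formula \eqref{f:Fp} implies the second.
\end{proof}

{\bf Example.} Let $A=B=\{2,4,\dots,2^n\}\subset\R$. Then $\E^+(A)\le2n^2$, so the first error term in \eqref{f:R} is $O(n^{24/5})$. The lines $y=2^jx$, $0\le j\le n/2$, carry $\gg n^5$ quadruples, while the second error term is $O(n^5\log n)$. Thus that term is attained up to the logarithm.

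\section{Some applications}\label{s:appl}

For $A=B$, Corollary \ref{c:rich} is an energy form of Elekes' theorem \cite{E} which is linear in the number of lines.

\begin{corollary}
Let $A\subseteq\F$, $|A|=n$, and suppose that $N\le p$ lines of $\Aff(\F)$ each contain at least $\alpha n\ge2$ points of $A\times A$. Then $\E^+(A)\gg\alpha^8Nn^2$ or $\Em(A)\gg\alpha^4Nn^2$.
\end{corollary}

Over $\R$ the corresponding bounds in \cite[Theorem 2.3]{PRRW} are $\alpha^{14}N^3$ and $\alpha^8N^2n$. They follow from ours because $N\ll\alpha^{-3}n$. That theorem also finds a large pencil among the given lines, which our first alternative does not.

The incidence application in \cite{S} uses a variant of Theorem \ref{t:S} for the balanced function of $A$, namely \cite[Theorem 12]{S}. Lemma \ref{l:conj} gives this too, with the exponents $1/4$, $2/3$ in place of $1/6$, $1/2$.

\begin{theorem}
Let $A\subseteq\F_p$, $0<n=|A|<p$, and $f(x)=A(x)-n/p$. Put
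$\mathcal E=\E^+(f)^{1/4}n^{21/4}+\Em(f)^{2/3}n^4$. Then
\[
\sum_{l\in\Aff(\F_p)\,:\,i(l)\ge2}\Big|\sum_xf(x)f(lx)\Big|^5\ll\mathcal E
\qquad\text{and}\qquad
\Cf_5(A)=\frac{n^{10}}{p^3}+2n^6+O\Big(\frac{n^8}{p^2}+\mathcal E\Big)\,.
\]
\end{theorem}

\begin{proof}
The inner sum equals $i(l)-\nu$, where $\nu=n^2/p$. Since $1/2\le\|f\|_2^2\le n$ and $\|f\|_1\le2n$, we have $1\ll\E^+(f)\ll n^3$ and $\Em(f)\ll n^3$. At most $n^4$ lines have $i(l)\ge2$, so those with $|i(l)-\nu|<2$ contribute $O(\mathcal E)$.

Let $2\le\tau\le n$, fix a sign, and let $\LL$ be the set of $l\in\Aff(\F_p)$ with $\pm(i(l)-\nu)\ge\tau$. Suppose that $N=|\LL|\ge1$. Then $N\ll n^4/\tau^3$, by \eqref{f:var} if $\tau<C\nu$ and by \eqref{f:ST} otherwise. Let $g,h,k$ run over the set $\LL'$ of Lemma \ref{l:conj}, and put
\[
\sigma=\sum_x\Big(\sum_gf(gx)\Big)^2=\sum_g\sum_yf(y)\sum_hf(gh^{-1}y)\,.
\]
The Cauchy--Schwarz inequality gives $|\LL'|^2\tau^2\le n\sigma$ and $\sigma^2\le|\LL'|\,n\sum_{g,h,k}W_f(g,h,k)$. Since $|W_f|\le n$, Lemmas \ref{l:pencil} and \ref{l:conj} yield
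\[
\frac{N^3\tau^4}{n^3}\ll N^2n\,\frac{\E^+(f)+\Em(f)}{\tau^2}+N^3\left(\frac{\E^+(f)}{\min\{N,p\}}\right)^{1/2}.
\]
As $\tau\le n$, it follows that $N\ll n^4\Em(f)/\tau^6$ or $\min\{N,p\}\ll n^6\E^+(f)/\tau^8$.

Take $\Delta=C_1(n^5\E^+(f))^{1/8}+\Em(f)^{1/3}\ll n$ with $C_1$ large. For $\tau>\Delta$ the second alternative again forces $N<p$, so in both cases $N\ll n^4\Delta^3/\tau^6+n\Delta^8/\tau^8$. Summing $\tau^5N$ over dyadic $\tau$ and both signs, we get $O(n^4\Delta^2+n\Delta^5)=O(\mathcal E)$. This proves the first assertion. The second follows from \eqref{f:Ck} and \eqref{f:mainterm}, because $i(l)\le2(i(l)-\nu)$ whenever $i(l)\ge\tau_0$.
\end{proof}

\end{document}
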